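\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of curvature/perimeter growth]{A short proof of curvature and perimeter growth for temperature patches in the 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Park's theorem that, for an odd pair of temperature patches in the viscous two-dimensional Boussinesq system, the curvature and the perimeter exceed every multiple of $t^{1/6}$ along a sequence of times. From the energy identity and a single test function, we bound the fraction of a square that the patch can occupy. Both assertions follow from this one bound. The proof also shows that the curvature and the perimeter tend to infinity without passing to a subsequence.
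\end{abstract}

\maketitle

\section{Introduction and the main results}
This note concerns a temperature $\rho$ carried, without diffusion, by a viscous incompressible flow $u$ in the plane. The two are coupled by the Boussinesq equations
\begin{equation}\label{B}
\begin{aligned}
\rho_t+u\cdot\nabla\rho&=0,\\
u_t+u\cdot\nabla u&=-\nabla p-\rho e_2+\nu\Delta u,\qquad t>0,\ x\in\R^2,\\
\nabla\cdot u&=0,
\end{aligned}
\end{equation}
with initial data $(\rho_0,u_0)$, viscosity $\nu>0$ and $e_2=(0,1)^T$. Our aim is to derive the growth of curvature and perimeter found by Park \cite{Park} directly from the basic energy identity.

\subsection{Overview of long-time behavior in the Boussinesq equations}
We first recall the results closest to this problem.

\subsubsection{Global well-posedness}
Smooth solutions of \eqref{B} exist globally by the work of Hou--Li \cite{HL} and Chae \cite{Chae}. Hmidi--Keraani \cite{HK} treated rough data, including discontinuous temperatures.

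\subsubsection{Long-time behavior of classical solutions}
For the porous media equation, Kiselev--Yao \cite{KY} obtained growth of Sobolev norms from the monotonicity of the potential energy, which is bounded below when $\rho$ is odd in $x_2$ and nonnegative for $x_2>0$. Kiselev--Park--Yao \cite{KPY} carried this mechanism over to \eqref{B} by studying the second time derivative of the potential energy.

\subsubsection{Temperature patch problem}
Danchin--Zhang \cite{DZ} and Gancedo--Garc\'ia-Ju\'arez \cite{GG} showed that the boundary of a temperature patch keeps its regularity for all time. In particular, by \cite{GG} the curvature stays bounded on bounded time intervals. Park \cite{Park} proved that curvature and perimeter can nevertheless be unbounded as $t\to\infty$. For interfaces in gravity-driven Stokes flow, these two quantities are related to the decay of the potential energy in \cite{GGHSY}.

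\subsection{Main results}
Write $D^*$ for the reflection of a set $D$ across the $x_1$-axis. The hypotheses are those of \cite{Park}:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\rho_0=1_{D_0}-1_{D_0^*}$, where $D_0$ is a bounded, simply connected domain of area $1$ with smooth boundary, and $\overline{D_0}\subset\{x_2>0\}$.
\item\label{A2} $u_0\in C_c^\infty(\R^2)$ is divergence-free, its first component is even in $x_2$, and its second component is odd in $x_2$.
\end{enumerate}
The theorem is a statement about the unique global patch solution with these data, which we take as given, as in \cite{Park}. (Its existence is proved in \cite{GG} for one patch, and the version for several patches is recorded in \cite[Theorem 1.1]{Park}.) This solution satisfies
\[
u\in C([0,\infty);H^2)\cap L^1_{loc}([0,\infty);W^{2,\infty}),\qquad
\rho(t)=1_{D_t}-1_{D_t^*},\qquad D_t=X_t(D_0),
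\]
where $X_t$ is the area-preserving flow of $u$, and $\partial D_t$ is a simple closed $C^2$ curve. By symmetry the flow preserves the $x_1$-axis, so $D_t\subset\{x_2>0\}$.

Let $\kappa(t)$ be the maximum of the absolute curvature of $\partial D_t$, and let $L_t$ be the distance between a leftmost and a rightmost point of $\partial D_t$. The perimeter of $D_t$ is at least $2L_t$. We compare both quantities with
\begin{equation}\label{ell}
\ell(t):=\Big(\int_t^{t+1}\|\nabla u(s)\|_{L^2}\,ds\Big)^{1/3}.
\end{equation}

\begin{theorem}\label{main}
Assume \ref{A1} and \ref{A2}. There is $c=c(\rho_0,u_0,\nu)>0$ such that
\begin{equation}\label{pointwise}
\kappa(t)\,\ell(t)\ge c\quad\text{and}\quad L_t\,\ell(t)\ge c\qquad\text{for all }t\ge0.
\end{equation}
Consequently:
\begin{enumerate}[label=\textbf{(\alph*)}]
\item $\displaystyle\limsup_{t\to\infty}t^{-1/6}\kappa(t)=\infty$, and $\displaystyle\lim_{t\to\infty}\kappa(t)=\infty$.
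\item $\displaystyle\limsup_{t\to\infty}t^{-1/6}L_t=\infty$, and $\displaystyle\lim_{t\to\infty}L_t=\infty$. The same holds for the perimeter of $D_t$.
\end{enumerate}
\end{theorem}

The two $\limsup$ statements form the main theorem of \cite{Park}. The bounds \eqref{pointwise} and the full limits come out of our proof at no extra cost.

The proof in \cite{Park} combines the second-derivative formula and the pressure estimate of \cite{KPY} with the enstrophy balance, to show that $\partial_1\Delta^{-1}\rho-\nu\omega\in L^2_t\dot H^1_x$, where $\omega=\partial_1u_2-\partial_2u_1$. It then treats curvature and perimeter by two separate geometric constructions. We replace the first step by averaging the momentum equation over a unit time interval (Lemma~\ref{average}). We replace the two constructions by one estimate on squares (Lemma~\ref{squares}), whose test function solves a first-order linear ODE.

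Several ideas are borrowed. The energy bounds of Section~\ref{prelim} are those of \cite{KPY,Park}. From \cite{Park} we take the use of horizontally elongated test functions, of the Pestov--Ionin theorem, and of the potential energy to keep half of the patch at bounded height. Playing a negative norm of $\partial_1\rho$ against $\|\rho\|_{L^1}$ goes back, in Fourier variables, to \cite{KY}. Passing from a negative norm to local area fractions is familiar in the theory of mixing; see \cite{IKX}.

\section{Preliminaries}\label{prelim}
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, integrals without limits are over $\R^2$, and $C$ denotes a constant depending only on $(\rho_0,u_0,\nu)$.

We use the equations in the following two forms. Since $\int\rho(s)f\,dx=\int\rho_0\,(f\circ X_s)\,dx$,
\begin{equation}\label{transport}
\frac{d}{ds}\int\rho f\,dx=\int\rho\,u\cdot\nabla f\,dx\qquad\text{for }f\in C^1(\R^2).
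\end{equation}
Pairing the momentum equation with a divergence-free field $v\in H^1(\R^2)$ gives
\begin{equation}\label{momentum}
\int u_s\cdot v\,dx=\int(u\otimes u-\nu\nabla u):\nabla v\,dx-\int\rho\,v_2\,dx.
\end{equation}
Here $u_s$ is the time derivative of $u$. It lies in $L^\infty_{loc}([0,\infty);L^2)$, because $u$ is continuous with values in $H^2$.

Adding \eqref{transport} with $f=x_2$ to \eqref{momentum} with $v=u(s)$, and integrating in time, we get the energy identity
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+2\int_{D_t}x_2\,dx+\nu\int_0^t\|\nabla u\|_2^2\,ds=E,\qquad E:=\frac12\|u_0\|_2^2+2\int_{D_0}x_2\,dx.
\end{equation}
Each term on the left is nonnegative, and each gives one bound that we need. By the first term and Ladyzhenskaya's inequality $\|u\|_4^2\le C\|u\|_2\|\nabla u\|_2$ (see \cite[Chapter 1]{Lad}),
\begin{equation}\label{L4}
\|u(t)\|_4^2\le C\|\nabla u(t)\|_2.
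\end{equation}
By the second term and Chebyshev's inequality,
\begin{equation}\label{height}
|D_t\cap\{x_2<H\}|\ge\frac12,\qquad\text{where }H:=1+E.
\end{equation}
By the third term and the Cauchy--Schwarz inequality $\ell(t)^6\le\int_t^{t+1}\|\nabla u\|_2^2\,ds$,
\begin{equation}\label{decay}
\int_0^\infty\ell(t)^6\,dt\le\frac E\nu\qquad\text{and}\qquad\lim_{t\to\infty}\ell(t)=0.
\end{equation}

\section{Estimates on unit time intervals}
From now on we fix $t\ge0$ and write $\ell=\ell(t)$. Consider the time average
\[
\bar\rho:=\int_t^{t+1}\eta(s)\rho(s)\,ds,\qquad\eta(s):=6(s-t)(t+1-s).
\]
The weight $\eta$ is nonnegative, has integral $1$ and vanishes at both endpoints. In particular $\|\bar\rho\|_1\le2$. The next lemma says that, when $\ell$ is small, $\bar\rho$ depends only weakly on $x_1$ and is weakly close to $\rho(t)$.

\begin{lemma}\label{average}
For all $\psi\in H^2(\R^2)$ and $\chi\in C_c^\infty(\R^2)$,
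\begin{align}
\Big|\int\bar\rho\,\partial_1\psi\,dx\Big|&\le C\ell^3\|\psi\|_{H^2},\label{flat}\\
\Big|\int(\rho(t)-\bar\rho)\,\chi\,dx\Big|&\le C\ell^{3/2}\|\nabla\chi\|_{4/3}.\label{close}
\end{align}
\end{lemma}

\begin{proof}
Take $v=(-\partial_2\psi,\partial_1\psi)$ in \eqref{momentum}. Since $\int u\cdot v\,dx=-\int\omega\psi\,dx$, we have
\[
\int\rho\,\partial_1\psi\,dx=\frac{d}{ds}\int\omega\psi\,dx+\int(u\otimes u-\nu\nabla u):\nabla v\,dx.
\]
Multiply by $\eta$, integrate over $[t,t+1]$, and move the time derivative onto $\eta$. There are no boundary terms, and $|\eta|,|\eta'|\le6$, so
\[
\Big|\int\bar\rho\,\partial_1\psi\,dx\Big|\le C\|\psi\|_{H^2}\int_t^{t+1}\big(\|\omega\|_2+\|u\|_4^2+\nu\|\nabla u\|_2\big)\,ds.
\]
By \eqref{L4} the integrand is at most $C\|\nabla u\|_2$, which proves \eqref{flat}.

Next, for $\tau\in[t,t+1]$, we use \eqref{transport}, $|\rho|\le1$, H\"older's inequality and \eqref{L4} to get
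\[
\Big|\int(\rho(t)-\rho(\tau))\,\chi\,dx\Big|\le\|\nabla\chi\|_{4/3}\int_t^{t+1}\|u\|_4\,ds\le C\ell^{3/2}\|\nabla\chi\|_{4/3}.
\]
Averaging in $\tau$ with the weight $\eta$ gives \eqref{close}.
\end{proof}

Note that $\ell>0$. Otherwise the lemma would give $\partial_1\rho(t)=0$, which is impossible for a nonzero function with compact support.

\section{A lemma for curvature and perimeter}
We now show that the patch fills only a small fraction of a square whose side is much larger than $\ell$. The idea is to write a bump function on the square as a horizontal derivative plus a uniformly small remainder.

\begin{lemma}\label{squares}
Let $Q=[a,a+r]\times[b,b+r]$, where $a\in\R$, $0<r\le H$ and $b\ge r$. Then
\begin{equation}\label{fraction}
|D_t\cap Q|\le C\Big(\frac\ell r\Big)^{3/2}|Q|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r\ge\ell$, since otherwise \eqref{fraction} holds with $C=1$. Fix $h\in C_c^\infty((-1,2))$ with $0\le h\le1$ and $h=1$ on $[0,1]$, and set
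\[
g(z):=\int_0^\infty e^{-\ell^2\sigma}h(z-\sigma)\,d\sigma,\qquad\text{so that}\qquad g'+\ell^2g=h,\quad 0\le g\le3.
\]
The kernel $e^{-\ell^2\sigma}1_{\sigma>0}$ has $L^2(\R)$ norm $1/(\sqrt2\,\ell)$. Young's convolution inequality therefore gives $\|g^{(j)}\|_{L^2(\R)}\le\|h^{(j)}\|_{L^1(\R)}/\ell$ for $j=0,1,2$. With $y_1=(x_1-a)/r$ and $y_2=(x_2-b)/r$, define
\[
\chi(x):=h(y_1)h(y_2),\qquad\psi(x):=r\,g(y_1)h(y_2).
\]
Scaling gives $\|\nabla^j\psi\|_2\le Cr^{2-j}/\ell$ for $j=0,1,2$. Since $r\le H$, we obtain
\[
\|\psi\|_{H^2}\le C/\ell,\qquad\|\chi-\partial_1\psi\|_\infty=\ell^2\|g(y_1)h(y_2)\|_\infty\le3\ell^2,\qquad\|\nabla\chi\|_{4/3}\le Cr^{1/2}.
\]
We have $\chi\ge1_Q$. Because $b\ge r$, the support of $\chi$ lies in $\{x_2>0\}$, where $\rho(t)=1_{D_t}$. Hence, by Lemma~\ref{average} and $\|\bar\rho\|_1\le2$,
\begin{align*}
|D_t\cap Q|\le\int\rho(t)\chi\,dx
&=\int\bar\rho\,\partial_1\psi\,dx+\int\bar\rho\,(\chi-\partial_1\psi)\,dx+\int(\rho(t)-\bar\rho)\,\chi\,dx\\
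&\le C\ell^2+6\ell^2+C\ell^{3/2}r^{1/2}.
\end{align*}
As $\ell\le r$, the right-hand side is at most $C\ell^{3/2}r^{1/2}=C(\ell/r)^{3/2}|Q|$.
\end{proof}

\section{Proof of the main theorem}
It suffices to prove \eqref{pointwise}. Indeed, \eqref{decay} gives $\ell(t)\to0$. It also gives $\liminf_{t\to\infty}t\,\ell(t)^6=0$, because $1/t$ is not integrable at infinity. Together with \eqref{pointwise}, these two facts yield (a) and (b).

\begin{proof}[\textup{\textbf{Proof of the curvature bound}}]
The Pestov--Ionin theorem \cite{PI} (see also \cite{AAT}) states that a simple closed $C^2$ plane curve of absolute curvature at most $K$ encloses an open disk of radius $1/K$. Thus $D_t$ contains an open disk of radius $2r$, where $r:=1/(2\kappa(t))$. Let $(a,b)$ be its center. Since $D_t\subset\{x_2>0\}$ and $|D_t|=1$, we have $b\ge2r$ and $r\le1\le H$. The square $Q=[a,a+r]\times[b,b+r]$ lies in the disk, so \eqref{fraction} reads $1\le C(\ell/r)^{3/2}$. This is $\kappa(t)\,\ell\ge c$.
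\end{proof}

\begin{proof}[\textup{\textbf{Proof of the perimeter bound}}]
The patch lies in a vertical strip of width $L_t$, so \eqref{height} gives $L_t\ge1/(2H)$. For $0<r\le H$, the set $D_t\cap\{r\le x_2<2r\}$ is therefore covered by $\lceil L_t/r\rceil\le(L_t+H)/r\le CL_t/r$ squares of the form $[a,a+r]\times[r,2r]$. By \eqref{fraction},
\[
|D_t\cap\{r\le x_2<2r\}|\le CL_t\,r\,(\ell/r)^{3/2}.
\]
Sum this over those $r=2^k\ell$, $k\ge0$, that are smaller than $H$, and add the trivial bound $|D_t\cap\{x_2<\ell\}|\le L_t\,\ell$. Using \eqref{height} once more, we conclude that
\[
\frac12\le|D_t\cap\{x_2<H\}|\le L_t\,\ell+CL_t\,\ell\sum_{k\ge0}2^{-k/2}\le CL_t\,\ell.\qedhere
\]
\end{proof}

\end{document}
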